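# Iterating UP without chain conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shelah's iteration theorem [Sh:311, Lemma 5.5]. It says that UP, a property weaker than semiproperness which holds for Namba forcing, is preserved by iterations with finite apure, revised countable pure and Easton very pure support. The theorem descends from [Sh:f, Ch. XI, XV] and [GiSh:191]; for expositions of special cases of the earlier results see [Sc01], [Sc08]. In [Sh:311] the ideals used at stage $i$ must be $\kappa_i$-complete, where the first $i$ steps satisfy the $\kappa_i$-c.c. We show that $\aleph_2$-completeness suffices, and removing the extra hypothesis is what makes the proof short.

## Annotated Content

**§1 Preliminaries**

[We define the iteration and record its elementary properties.]

**§2 Trees of Models**

[We consider trees that split along a single directed order $D$, and the corresponding property $U(D)$. One rank argument replaces the partition theorems for tagged trees.]

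**§3 Ideals and UP**

[We recall $UP^1$ and translate between it and $U(D)$.]

**§4 Ordering the Names**

[All the ideals of an iteration are dominated by one directed set of names. Every name for a member of this set is bounded by a member from the ground model. This fact replaces the chain conditions.]

**§5 The Iteration Theorem**

[If each iterand satisfies $UP^1$ for some $\aleph_2$-complete ideals, then so do the iteration and all its quotients. Hence $\aleph_1$ is not collapsed. The limit step needs no prior theorem on pure decidability or covering.]

**§6 Complements**

[We derive the further conclusions of Shelah's lemma: large subtrees, weak iterations, and a bound on the size of the ideal.]

## §1 Preliminaries

The notions in this section are Shelah's [Sh:311, §1]. We write $p\le q$ when $q$ is stronger. In all extensions $\omega_1$ means $\omega_1^V$; it will turn out not to be collapsed.

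**1.1 Definition.** 1) A *forcing notion* $Q$ has three quasi-orders ${\le_{vpr}}\subseteq{\le_{pr}}\subseteq{\le}$, called very pure, pure and ordinary extension, and a $\le$-least element $\emptyset$. Forcing refers to $\le$. A condition $p$ is *very pure* if $\emptyset\le_{vpr}p$.

2) $Q$ is an *iterand* if:

- (a) every $\le_{vpr}$-increasing $\omega$-sequence has a $\le_{vpr}$-upper bound;
- (b) if $p$ is very pure and $p\le q$, then $p\le_{pr}q$.

**1.2 Definition.** Let $\langle P_\xi:\xi<\beta\rangle$ be forcing notions, each a complete suborder of the later ones. Write $G_\xi$ for the generic filter on $P_\xi$.

A *named ordinal* is a well-founded decision tree of the following kind. Each inner node has a label $\gamma<\beta$ and a maximal antichain of $P_\gamma$, whose members index the children of the node. Each leaf has a label in $\beta\cup\{\infty\}$. Labels never decrease along a path.

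The generic filters select a finite path, and the label of its leaf is the *value*. Whether the value is $\xi$ depends only on $G_\xi$. For a set $u$ of named ordinals, "$\xi\in u$" is the statement of $V[G_\xi]$ that some member of $u$ has value $\xi$. We restrict a named ordinal to $\gamma$ by replacing the nodes labelled $\ge\gamma$ with leaves labelled $\infty$.

**1.3 Fact.** Let $\zeta$ be a named ordinal.

- (a) For each $\gamma<\beta$ let $\sigma_\gamma$ be a $P_\gamma$-name for a named ordinal of $V$. There is a named ordinal whose value is $\max(\gamma,\xi)$ when $\zeta$ has value $\gamma$ and $\sigma_\gamma[G_\gamma]$ has value $\xi$, and is $\infty$ when $\zeta$ has value $\infty$.
- (b) If $\lambda\le\beta$ is regular uncountable and $P_\xi$ is $\lambda$-c.c. for all $\xi<\lambda$, then $\zeta$ has fewer than $\lambda$ possible values below $\lambda$.
- (c) If $\varepsilon\le\beta$ is a limit ordinal, then along any generic filter there are $\xi<\varepsilon$ and $r\in G_\xi$ forcing that the value of $\zeta$ is not in $[\xi,\varepsilon)$.

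*Proof.* (a) At each leaf labelled $\gamma$ attach a maximal antichain deciding $\sigma_\gamma$, followed by the decided trees with their smaller labels raised to $\gamma$.

(b) The nodes labelled below $\lambda$ form a tree of height at most $\omega$ with $<\lambda$ branching.

(c) Take $\xi$ above the finitely many labels $<\varepsilon$ on the selected path, and take $r$ above the conditions selected at those nodes. ∎

**1.4 Definition.** In an *iteration* $\bar Q=\langle P_\beta,Q_\xi:\beta\le\alpha,\ \xi<\alpha\rangle$, each $Q_\xi$ is a $P_\xi$-name for an iterand. We are also given a set $E$ of inaccessible cardinals $\lambda\le\alpha$ such that $P_\xi$ is $\lambda$-c.c. for $\xi<\lambda$.

A condition of $P_\beta$ is a function $p$ on $\beta$ such that:

- (a) for $\xi<\beta$ we have $p{\restriction}\xi\in P_\xi$ and $\Vdash_\xi p(\xi)\in Q_\xi$;
- (b) for some countable set $u$ of named ordinals, called a *support*, and all $\xi<\beta$, we have $\Vdash_\xi$ "$p(\xi)$ is very pure or $\xi\in u$";
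- (c) if $\beta\in E$, then $\Vdash_\xi p(\xi)=\emptyset$ for all large enough $\xi<\beta$.

We put $p\le q$ if there are a finite set $v$ and a countable set $u$ of named ordinals such that, for each $\xi<\beta$, the condition $q{\restriction}\xi$ forces
$$p(\xi)\le q(\xi),\qquad \xi\notin v\Rightarrow p(\xi)\le_{pr}q(\xi),\qquad \xi\notin u\Rightarrow p(\xi)\le_{vpr}q(\xi).$$
The extension is pure if we can take $v=\emptyset$, and very pure if we can take $u=v=\emptyset$.

**1.5 Remark.** This is the $\aleph_1$-$\mathrm{Sp}_6$ iteration of [Sh:311, 1.13]. We write one name at each coordinate instead of a set of atomic conditions. When $\le_{pr}$ is $\le$ and $\le_{vpr}$ is equality, it is a form of revised countable support.

In [Sh:311] the finiteness requirement is waived at very pure coordinates, and the proofs count every extension there as pure; see Case 3 in the proof of its 1.27, and the condition $\boxtimes$ in its §11. Clause 1.1(2)(b) expresses this convention. To apply it to an arbitrary $Q$, enlarge $\le_{pr}$ to the least quasi-order satisfying the clause. This preserves UP and changes neither $\le$ nor $\le_{vpr}$.

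**1.6 Quotients.** We pad restrictions of conditions with $\emptyset$. For $r\in P_\gamma$ and $p\in P_\beta$ put $r*p=r\cup p{\restriction}[\gamma,\beta)$.

Taking unions of witnessing sets shows, by induction on $\beta$, that the three orders are transitive and that $r*p$ is a condition. It also shows that $r*p$ is a least upper bound of $r$ and $p$ when $r\ge p{\restriction}\gamma$. So $P_\gamma$ is a complete suborder of $P_\beta$.

In $V[G_\gamma]$, let $P_\beta/G_\gamma$ consist of the *tails* $p{\restriction}[\gamma,\beta)$ for $p\in P_\beta$. For tails, $p\le q$ means that $r*p\le r*q$ for some $r\in G_\gamma$, and likewise for the other two orders. As usual, forcing with $P_\beta$ amounts to forcing with $P_\gamma$ and then with $P_\beta/G_\gamma$. We regard names accordingly.

Write $p\le^*q$ if the requirements for $p\le_{pr}q$ at each $\xi$ are forced by the empty condition, rather than just by $q{\restriction}\xi$. This is a relation in $V$.

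**1.7 Fact.** If $p\le_{pr}q$ in $P_\beta/G_\gamma$, then $q$ is equivalent there to a tail $q'\ge^*p$.

*Proof.* Fix $r\in G_\gamma$ with $r*p\le_{pr}r*q$. For $\xi\ge\gamma$, let $q'(\xi)$ name $q(\xi)$ if $(r*q){\restriction}\xi\in G_\xi$, and $p(\xi)$ otherwise. Then $q'$ is a condition and $p\le^*q'$. By induction on $\xi$, the conditions $(r*q){\restriction}\xi$ and $(r*q'){\restriction}\xi$ extend each other. ∎

## §2 Trees of Models

A *tree* is a nonempty set of finite sequences closed under initial segments. Put $\mathrm{Suc}_T(\eta)=\{x:\eta^\frown x\in T\}$. Branches are infinite.

The first lemma is the determinacy of closed games [GS53]. Its use on trees of this kind goes back to Rubin and Shelah [RuSh:117].

**2.1 Lemma.** Let $T$ be a tree and $Y\subseteq T$. For each $\eta\in T$ let $\mathcal B_\eta$ be a nonempty family of sets. Then one of the following holds.

- (a) There is a tree $T'\subseteq Y$ such that, for each $\eta\in T'$, no member of $\mathcal B_\eta$ contains $\mathrm{Suc}_{T'}(\eta)$.
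- (b) There are $B_\eta\in\mathcal B_\eta$ such that no branch $\eta$ of $T$ satisfies $\eta{\restriction}n\in Y$ and $\eta(n)\notin B_{\eta\restriction n}$ for all $n$.

*Proof.* Let $Y_0=Y$ and take intersections at limits. Obtain $Y_{\varepsilon+1}$ from $Y_\varepsilon$ by deleting each $\eta$ for which $\{x:\eta^\frown x\in Y_\varepsilon\}$ is contained in a member of $\mathcal B_\eta$. Let $B_\eta$ be such a member, and choose $B_\eta$ arbitrarily at the other nodes.

If the root lies in every $Y_\varepsilon$, the nodes all of whose initial segments lie in every $Y_\varepsilon$ give (a). Otherwise (b) holds, since the nodes of a counterexample branch would be deleted at strictly decreasing stages. ∎

Let $D$ be a directed quasi-order and $T\subseteq D^{<\omega}$. We mostly take $\mathcal B_\eta$ to consist of the complements of the cones $\{e:d\le e\}$. Then (a) says that all successor sets of $T'$ are cofinal in $D$. Alternative (b) gives $f:T\to D$ such that no branch inside $Y$ *obeys* $f$, meaning $f(\eta{\restriction}n)\le\eta(n)$ for all $n$.

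From now on fix a stationary set $W\subseteq\omega_1$.

**2.2 Definition.** 1) A *tree of models* is a system $\bar N=\langle N_\eta:\eta\in T\rangle$ of countable elementary submodels of $H(\chi)$, increasing along a tree $T$ without maximal nodes. We require that $\eta\in N_\eta$, and that $N_\eta\cap\omega_1$ is the same ordinal $\delta\in W$ for all $\eta$.

2) In an extension $V[G]$, a node $\eta$ is *good* if $N_\eta[G]\cap\omega_1=\delta$. A branch, possibly new, is good if all its nodes are.

3) $\bar N$ is a *$D$-tree* if $T\subseteq D^{<\omega}$ and every $\mathrm{Suc}_T(\eta)$ is cofinal in $D$.

4) $P$ satisfies $U(D)$ if the following holds for all large enough regular $\chi$. For every $D$-tree with $P,D,W\in N_{\langle\rangle}$, every $p\in P\cap N_{\langle\rangle}$ has a pure extension forcing that there is a good branch.

The part of a $D$-tree above a node is again a $D$-tree, after a re-indexing which we suppress.

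As with properness, we may require the root model to contain a further parameter $x$ fixed in advance. Indeed, suppose that $(\chi_0,x)$ works. For sufficiently large $\chi$ the root model contains a pair that works, and we intersect all the models with its $H(\chi_0)$. The same applies to Definition 3.1 below.

**2.3 Claim.** If $D$ is $\aleph_2$-directed and $P$ satisfies $U(D)$, then $P$ preserves $\aleph_1$ and every stationary $S\subseteq W$.

*Proof.* We first find a $D$-tree with $\delta\in S$ whose root model contains a given $x$. For $\eta\in D^{\le\omega}$ let $N^\delta_\eta$ be the Skolem hull of $\{x\}\cup\delta\cup\operatorname{ran}\eta$. Put $Y_\delta=\{\eta\in D^{<\omega}:N^\delta_\eta\cap\omega_1=\delta\}$.

If 2.1(a) holds for some $Y_\delta$ with $\delta\in S$, we have the tree. Otherwise 2.1(b) gives functions $f_\delta$ for $\delta\in S$. By $\aleph_2$-directedness, some $\eta\in D^\omega$ obeys all of them. But $N^\delta_\eta\cap\omega_1=\delta$ for club many $\delta$. For such a $\delta\in S$ the branch $\eta$ lies inside $Y_\delta$, a contradiction.

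Now put $p$ and a name for a club of $\omega_1$, or for a map $\omega\to\omega_1$, into the root model. Some extension of $p$ forces that the root is good. It therefore forces that $\delta$ belongs to the club, or bounds the map. ∎

The next claim upgrades a branch to a tree. The pruning idea is that of [Sh:311, 5.2], with hypothesis (ii) in place of the chain condition used there.

**2.4 Claim.** Let $P$ satisfy $U(D,\le)$. Let $\le'$ be a $P$-name for a directed quasi-order on the same set $D$, such that:

- (i) it is forced that ${\le}\subseteq{\le'}$;
- (ii) for every name $\dot d$ for a member of $D$ there is $d\in D$ with $\Vdash\dot d\le' d$.

Then, for $\bar N$ and $p$ as in 2.2(4), some pure extension of $p$ forces that $\langle N_\eta[G]:\eta\in T'\rangle$ is a $(D,\le')$-tree with the same $\delta$, for some $T'\subseteq T$.

*Proof.* In $V[G]$ apply 2.1 to the order $\le'$ and the set of good nodes. Let $\dot f$ name a function $T\to D$ which witnesses (b) if (b) holds. By (ii), choose $g:T\to D$ in $V$ with $\Vdash\dot f(\eta)\le'g(\eta)$ for all $\eta$.

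The nodes $\eta$ with $g(\eta{\restriction}n)\le\eta(n)$ for all $n<\operatorname{lg}(\eta)$ form a $(D,\le)$-tree. So some pure extension of $p$ forces that this smaller tree has a good branch. By (i), that branch obeys $\dot f$. Thus (b) fails and (a) holds. ∎

## §3 Ideals and UP

We recall the definitions of [Sh:311, §4]. Passing from ideals to directed orders is also an idea of that paper.

All ideals are proper. Write $I\le_{RK}J$ if some map $\operatorname{Dom}J\to\operatorname{Dom}I$ sends $J$-positive sets to $I$-positive sets. The non-cofinal subsets of a directed order $D$ form an ideal $\mathrm{id}_D$, which is $\kappa$-complete if $D$ is $\kappa$-directed.

**3.1 Definition.** Let $\mathbb I$ be a set of ideals. A tree of models is *$\mathbb I$-suitable* if some of its nodes $\nu$ carry *tags* $I_\nu\in\mathbb I\cap N_\nu$ so that:

- (a) for each tagged $\nu$, the set $\mathrm{Suc}_T(\nu)$ is $I_\nu$-positive;
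- (b) if $I\in\mathbb I\cap N_\eta$, then every branch through $\eta$ contains a tagged node $\nu\trianglerighteq\eta$ with $I\le_{RK}I_\nu$.

The property $UP^1(\mathbb I,W)$ is defined like $U(D)$, with $\mathbb I$-suitable trees in place of $D$-trees.

**3.2 Claim.** 1) If $P$ satisfies $UP^1(\mathbb I,W)$ and $I\le_{RK}\mathrm{id}_D$ for every $I\in\mathbb I$, then $P$ satisfies $U(D)$.

2) If $P$ satisfies $U(D)$ and $\mathrm{id}_D\in\mathbb I$, then $P$ satisfies $UP^1(\mathbb I,W)$.

*Proof.* 1) Take a $D$-tree with $\mathbb I$ in its root model. If $\mathbb I=\emptyset$, any one branch is a suitable tree. Otherwise choose $I_\eta\in\mathbb I\cap N_\eta$ by bookkeeping, so that each $I\in\mathbb I\cap N_\eta$ is chosen infinitely often along each branch through $\eta$.

Let $h_\eta\in N_\eta$ witness $I_\eta\le_{RK}\mathrm{id}_D$. Thin out $\mathrm{Suc}_T(\eta)$ so that $h_\eta$ is injective on it and has the same image. Then rename each remaining successor $d$ as $h_\eta(d)$. The result is an $\mathbb I$-suitable tree, whose good branches give good branches of $T$.

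2) Take a suitable tree with $D$ in its root model. We build $T'\subseteq D^{<\omega}$ and a strictly increasing map $e:T'\to T$, starting with $e(\langle\rangle)=\langle\rangle$.

Given $e(\rho)$, choose a tagged $\nu\trianglerighteq e(\rho)$ and $h\in N_\nu$ witnessing $\mathrm{id}_D\le_{RK}I_\nu$. Let $\mathrm{Suc}_{T'}(\rho)=h[\mathrm{Suc}_T(\nu)]$. For $d$ in this set put $e(\rho^\frown d)=\nu^\frown x$, for some $x\in\mathrm{Suc}_T(\nu)$ with $h(x)=d$. Then $\langle N_{e(\rho)}:\rho\in T'\rangle$ is a $D$-tree, and its good branches give good branches of $T$. ∎

## §4 Ordering the Names

The order below is a product of termspace orders, a device due to Laver; see [Cu10].

**4.1 Claim.** Let $\bar Q$ be an iteration of length $\alpha$. For $i<\alpha$ let $\mathbb I_i$ be a $P_i$-name for a set of ideals. There are a set $D\in V$ and $P_\gamma$-names $\le_\gamma$, for $\gamma<\alpha$, for directed quasi-orders on $D$ such that:

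- (i) if $\gamma\le\varepsilon<\alpha$, then $\Vdash_\varepsilon{\le_\gamma}\subseteq{\le_\varepsilon}$;
- (ii) for each $P_\varepsilon$-name $\dot d$ for a member of $D$ there is $d\in D$ with $\Vdash_\varepsilon\dot d\le_\varepsilon d$;
- (iii) in $V[G_\gamma]$, each $I\in\mathbb I_\gamma$ satisfies $I\le_{RK}\mathrm{id}_{(D,\le_\gamma)}$;
- (iv) in $V[G_\gamma]$, suppose that for all $i\in[\gamma,\alpha)$ it is forced by $P_i/G_\gamma$ that the ideals of $\mathbb I_i$ are closed under unions of length $\mu$. Then every $\mu$-sequence from $D$ has a $\le_\gamma$-upper bound.

*Proof.* Let $L_i$ name the product $\prod_{I\in\mathbb I_i}(I,\subseteq)$. Let $D$ consist of all sequences $\langle d(i):i<\alpha\rangle$ in which $d(i)$ is a $P_i$-name for a member of $L_i$, taken from a fixed set of representatives. In $V[G_\gamma]$ put
$$d\le_\gamma e\iff P_i/G_\gamma\text{ forces }d(i)\le e(i)\text{ for every }i\in[\gamma,\alpha).$$

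Clause (i) is immediate. For (ii), let $d(i)$, for $i\ge\varepsilon$, name the object $\dot d[G_\varepsilon](i)[G_i]$.

For (iv), take a $P_\gamma$-name for the sequence $\langle d_j:j<\mu\rangle$. For $i\ge\gamma$, let $d(i)$ name an upper bound of $\{d_j(i)[G_i]:j<\mu\}$ in $L_i$, whenever there is one. Then $d$ bounds the sequence. The case $\mu=2$ gives directedness.

For (iii), let $A_d\in I$ be the $I$-th coordinate of $d(\gamma)[G_\gamma]$. The map $d\mapsto A_d$ is monotone and onto $I$. Choose $h(d)\in\operatorname{Dom}I\setminus A_d$. If $X\subseteq D$ is cofinal and $A\in I$, then $A\subseteq A_d$ for some $d\in X$, and so $h(d)\notin A$. Thus $h[X]$ is $I$-positive. ∎

## §5 The Iteration Theorem

**5.1 Theorem.** Let $\bar Q$ be an iteration of length $\alpha$. Suppose that for each $i<\alpha$,
$$\Vdash_i\text{“}Q_i\text{ satisfies }UP^1(\mathbb I_i,W)\text{, and the ideals in }\mathbb I_i\text{ are }\aleph_2\text{-complete”.}$$

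1) For $\gamma<\beta\le\alpha$, in $V[G_\gamma]$ the quotient $P_\beta/G_\gamma$ satisfies $U(D)$ and $UP^1(\{\mathrm{id}_D\},W)$ for some $\aleph_2$-directed $D$. For $\gamma=0$ this concerns $P_\beta$ itself.

2) If, over $V[G_\gamma]$, the ideals in $\mathbb I_i$ are forced to be $\kappa$-complete for all $i\in[\gamma,\beta)$, then $D$ can be taken $\kappa$-directed.

3) $P_\alpha$ preserves $\aleph_1$ and all stationary subsets of $W$.

**5.2 Lemma.** Suppose that $D$ and $\langle\le_\gamma:\gamma<\alpha\rangle$ satisfy 4.1(i),(ii), and that each $Q_\gamma$ is forced to satisfy $U(D,\le_\gamma)$. Then for all $\gamma<\beta\le\alpha$:

$(*)_{\gamma,\beta}$ In $V[G_\gamma]$, the quotient $P_\beta/G_\gamma$ satisfies $U(D,\le_\gamma)$.

*Proof of 5.1 from 5.2.* We may assume $\beta=\alpha$. Take $D$ and the orders from 4.1. By 4.1(iii) and 3.2(1), the lemma applies. Parts 1) and 2) now follow from 3.2(2) and 4.1(iv). Part 3) follows from 2.3. ∎

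*Proof of 5.2.* We use induction on $\beta$, for all $\gamma$ at once.

Clause 4.1(ii) also applies to $P_\varepsilon/G_\gamma$-names, since they come from $P_\varepsilon$-names. So the induction hypothesis, 2.4 and 1.7 give the following for $\gamma\le\varepsilon<\beta$. (It is trivial when $\gamma=\varepsilon$.)

$(**)_{\gamma,\varepsilon}$ In $V[G_\gamma]$, let $\bar N$ and $p\in P_\varepsilon/G_\gamma$ be as in 2.2(4) for the order $\le_\gamma$. Then some $q\ge^*p$ in $P_\varepsilon/G_\gamma$ forces that, for some $T'\subseteq T$, the system $\langle N_\eta[G_\varepsilon]:\eta\in T'\rangle$ is a $(D,\le_\varepsilon)$-tree with the same $\delta$.

Take $\chi$ large enough for all these instances in all generic extensions. As parameters in the root model we use $\bar Q$, the orders, $W$, $\gamma$, $\beta$, $G_\gamma$, and a set $H(\theta)^V$ large enough to compute the iteration.

Fix a tail $p\in P_\beta/G_\gamma$ and $r_*\in P_\gamma$ forcing that $\bar N$ is a $(D,\le_\gamma)$-tree whose root model contains $p$ and the parameters. When $r_*\in G_\gamma$, we must find a pure extension of $p$ forcing a good branch.

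**Case 1: $\beta=\varepsilon+1$.**

Apply $(**)_{\gamma,\varepsilon}$ to $p{\restriction}\varepsilon$ to obtain $q{\restriction}\varepsilon$. If this condition is in $G_\varepsilon$, we have a $(D,\le_\varepsilon)$-tree in $V[G_\varepsilon]$ whose root model contains $p(\varepsilon)$. By the hypothesis on $Q_\varepsilon$, some pure extension of $p(\varepsilon)$ forces a good branch. Let $q(\varepsilon)$ name such an extension, or $p(\varepsilon)$ if there is none. Then $q$ is as required.

**Case 2: $\beta$ is a limit ordinal.**

*Stage A: a construction along the generic filter.*

Step $n$ takes place in $V[G_{\gamma_n}]$ and starts from the following data:

- an ordinal $\gamma_n<\beta$ and a tail $p_n\in P_\beta/G_{\gamma_n}$;
- a node $\eta_n\in T$ of length $n$;
- a $(D,\le_{\gamma_n})$-tree $\bar N^n$ with the same $\delta$, indexed by a subtree of $T$ above $\eta_n$, such that $N_\eta\subseteq N^n_\eta$.

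The root model $M_n=N^n_{\eta_n}$ contains $\gamma_n$, $p_n$ and $G_{\gamma_n}$, and the $M_n$ increase with $n$. Begin with $\gamma_0=\gamma$, $p_0=p$ and $\bar N^0=\bar N$. If $r_*\notin G_\gamma$, the construction *halts* at step $0$.

Bookkeeping supplies $y_n\in M_n$ so that, if the construction never halts, each member of $M=\bigcup_nM_n$ is $y_n$ for infinitely many $n$. Step $n$ consists of three choices.

1. Suppose that $y_n$ is a $P_\beta/G_\gamma$-name for an ordinal below $\omega_1$, and that some pure extension of $p_n$ in $P_\beta/G_{\gamma_n}$ decides it. By 1.7 and elementarity, choose such an extension $p'_n\ge^*p_n$ in $M_n$. The decided value lies in $M_n$, so it is below $\delta$. In all other cases put $p'_n=p_n$.

2. Put $\gamma_{n+1}=\max(\gamma_n,y_n)+1$ if $y_n$ is an ordinal below $\beta$, and $\gamma_{n+1}=\gamma_n+1$ otherwise. Put $p_{n+1}=p'_n{\restriction}[\gamma_{n+1},\beta)$. Let $\eta_{n+1}$ be any immediate successor of $\eta_n$ in the tree of $\bar N^n$.

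3. Apply $(**)_{\gamma_n,\gamma_{n+1}}$ to the part of $\bar N^n$ above $\eta_{n+1}$, obtaining $q_n\ge^*p'_n{\restriction}\gamma_{n+1}$.

Now pass to $V[G_{\gamma_{n+1}}]$. If $q_n\notin G_{\gamma_{n+1}}$, the construction halts at step $n+1$. Otherwise $(**)$ supplies $\bar N^{n+1}$, with $N^{n+1}_\eta=N^n_\eta[G_{\gamma_{n+1}}]$.

Make all choices using names for well-orderings fixed in advance. The outcome of step $n$ is then a function of $G_{\gamma_n}$. If the construction never halts, put $\gamma_\omega=\sup_n\gamma_n$.

$\odot_1$ If the construction never halts and $\gamma_\omega\le\xi<\beta$, then in $V[G_\xi]$
$$\emptyset\le_{vpr}p_0(\xi)\le_{vpr}p_1(\xi)\le_{vpr}\cdots.$$

By elementarity, $M$ contains a support of $p_0$ and a witness to each relation $p_n\le^*p'_n$. These sets are countable, so they are subsets of $M$. It is therefore enough to show that no named ordinal in $M$ has value $\xi$.

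By choice 2 we have $M\cap\beta\subseteq\gamma_\omega$. If an inner node of a named ordinal lies in $M$, then for large $n$ it lies in $M_n$ and has label at most $\gamma_n$. As $G_{\gamma_n}\in M_n$, the selected child lies in $M_n$ too. So the selected leaf is in $M$, and its label is either below $\gamma_\omega$ or equal to $\infty$. This proves $\odot_1$.

*Stage B: the condition $q$.*

For $\xi\in[\gamma,\beta)$ define a $P_\xi$-name $q(\xi)$ by running the construction as far as $G_\xi$ allows:

- if step $n$ is carried out and $\gamma_n\le\xi<\gamma_{n+1}$, take $q_n(\xi)$;
- if the construction halts at step $n$ and $\gamma_n\le\xi$, take $p_n(\xi)$;
- otherwise take a $\le_{vpr}$-upper bound of the sequence in $\odot_1$, choosing $\emptyset$ if all its terms are $\emptyset$.

$\odot_2$ $q$ is a condition and $p\le^*q$. Whenever step $n$ is carried out,
$$p_n\le_{pr}p'_n\le_{pr}q{\restriction}[\gamma_n,\beta)\quad\text{in }P_\beta/G_{\gamma_n}.$$

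By 1.3(a) and induction, each $\gamma_n$ is the value of a named ordinal, taken to be $\infty$ when $\gamma_n$ is undefined. At step $n$ choose an enumerated countable set $u_n\in V$ witnessing both $\le^*$ relations of that step. Apply 1.3(a) to $\gamma_n$ and the $k$-th member of $u_n$, for all $n$ and $k$. This gives one countable set $u$ such that $\xi\in u$ whenever $\gamma_n\le\xi$ and $\xi\in u_n$.

In $V[G_\xi]$, the condition $q(\xi)$ is reached from $p(\xi)$ by a chain of pure extensions. The chain passes through $p_n(\xi)$ and $p'_n(\xi)$ for each step $n$ carried out with $\gamma_n\le\xi$. All these extensions are very pure unless $\xi\in u$. Hence $u$, together with a support of $p$, is a support of $q$.

Next let $\lambda\in E$ with $\gamma<\lambda\le\beta$. By 1.3(b), the $\gamma_n$ have fewer than $\lambda$ possible values below $\lambda$. For each such value there are fewer than $\lambda$ possibilities for $p'_n$ and $q_n$. All these conditions, and $p$, are trivial on a common final segment of $\lambda$. So $q$ is trivial there too.

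Thus $q\in P_\beta$, and $u$ witnesses $p\le^*q$. If $r\in G_{\gamma_n}$ forces the outcome of step $n$, then $u$ also witnesses $r*p'_n\le_{pr}r*q$. This proves $\odot_2$.

*Stage C: $q$ forces a good branch.*

Let $G\subseteq P_\beta$ be generic and contain $r_**q$. The construction never halts along $G$. Indeed, a condition of $G_{\gamma_n}$ forcing the outcome of step $n$ forces that $q$ agrees with $q_n$ on $[\gamma_n,\gamma_{n+1})$, and so $q_n\in G$.

We show that the branch $\bigcup_n\eta_n$ is good. Let $\tau\in N_{\eta_k}$ be a $P_\beta/G_\gamma$-name for an ordinal below $\omega_1$. Choose $r\in G$ extending $q$ and deciding $\tau$, together with $\varepsilon\le\beta$, such that
$$r{\restriction}\xi\Vdash q(\xi)\le_{pr}r(\xi)\quad\text{for all }\xi\in[\varepsilon,\beta),$$
and such that $\varepsilon$ is least over all these pairs. Pairs exist, since $\varepsilon=\beta$ is allowed.

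We claim that $\varepsilon<\gamma_\omega$. Suppose not.

- If $\varepsilon=\xi+1$, then $\xi\ge\gamma_\omega$. By $\odot_1$, some $r'\in G_\xi$ above $r{\restriction}\xi$ forces that $q(\xi)$ is very pure. By 1.1(2)(b), it forces $q(\xi)\le_{pr}r(\xi)$.
- If $\varepsilon$ is a limit, let $v$ be the finite set witnessing $q\le r$. By 1.3(c), there are $\xi<\varepsilon$ and $r'\in G_\xi$ above $r{\restriction}\xi$ forcing that no member of $v$ has its value in $[\xi,\varepsilon)$.

In either case the pair $(r'*r,\xi)$ contradicts the minimality of $\varepsilon$.

So we can choose $n$ with $\gamma_n\ge\varepsilon$ and $y_n=\tau$. In $P_\beta/G_{\gamma_n}$, the tail of $r$ decides $\tau$ and purely extends the tail of $q$. By $\odot_2$, it purely extends $p_n$. Therefore choice 1 at step $n$ produced a condition $p'_n$ forcing a value below $\delta$ to $\tau$. Again by $\odot_2$, we have $p'_n\in G$. Hence $\tau[G]<\delta$, as required. ∎

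**5.3 Discussion.** 1) The iterands in [Sh:311, 5.4, 5.5] satisfy $UP^4$. That property asks for a subtree of good nodes, so it implies $UP^1$. Thus Theorem 5.1 applies to those iterations, and it does not use their chain conditions or covering assumptions.

2) There $\mathbb I_i$ may also be a purely decidable $Q_i$-name. In that case apply 4.1 to the set of all ideals that can occur. By 3.2(1), $Q_i$ satisfies $U(D,\le_i)$ above each deciding condition. We can pass purely to such a condition inside the root model, so $Q_i$ satisfies $U(D,\le_i)$, which is all that 5.2 needs.

3) The outline of Case 2 is that of Shelah's preservation theorems. The minimal $\varepsilon$ argument comes from proofs of the Prikry property for iterations; see [Gi10] and [Sh:311, 1.27]. Here we apply it to the finished condition $q$, so pure decidability need not be proved first.

4) Other classes containing Namba forcing under CH are treated in [FS20] and in the preprint [Sc96], the latter also without interleaved collapses. Nothing from them is used here. We know of no earlier statement of 5.1 for UP without a size or chain condition hypothesis.

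## §6 Complements

Shelah states his conclusion using $UP^5_\kappa$. By definition, this combines a purely local $\kappa$-c.c. with the following subtree property. For the local version, first extend $p$ purely inside the root model.

**6.1 Claim.** Let $P$ satisfy $U(D)$, let $\mathrm{id}_D\in\mathbb I$, and let $\bar N$ and $p$ be as in the definition of $UP^1(\mathbb I,W)$. Suppose that $P$ is $\kappa$-c.c. above $p$. Then some pure extension of $p$ forces that there is a subtree $T'$ of good nodes, without maximal nodes, with the following property: whenever $\eta\in T'$ has a $\kappa$-complete tag, no member of $I_\eta$ contains $\mathrm{Suc}_{T'}(\eta)$.

*Proof.* In $V[G]$ apply 2.1 to the good nodes. Use $\mathcal B_\eta=I_\eta$ at nodes with $\kappa$-complete tags, and $\mathcal B_\eta=\{\emptyset\}$ elsewhere. Let $\dot B_\eta\in\mathcal B_\eta$ name witnesses to (b), if (b) holds.

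Above $p$, the name $\dot B_\eta$ has fewer than $\kappa$ possible values, so their union belongs to $\mathcal B_\eta$. Deleting these successors leaves a suitable tree in $V$. By 3.2(2), some pure extension of $p$ forces a good branch through it. This refutes (b), so (a) holds. ∎

We assert no chain condition for the limit itself. The particular cardinal $\kappa^*_\beta$ displayed in [Sh:311, 5.5] need not provide one. For example, the countable support iteration of $\omega$ Cohen forcings has an antichain of size $2^{\aleph_0}$, which may exceed $\aleph_1$.

**6.2 Claim (weak iterations).** Let $\alpha$ be a limit ordinal. Suppose that, for all $i<j<\alpha$ with $i$ non-limit, $P_j/G_i$ is forced to satisfy $UP^1(\mathbb I_{i,j},W)$ for a set $\mathbb I_{i,j}$ of $\aleph_2$-complete ideals. Then the conclusions of 5.1 hold for $\beta=\alpha$ and non-limit $\gamma$, with $\mathbb I_i=\bigcup_j\mathbb I_{i,j}$.

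*Proof.* Apply 4.1, taking $\mathbb I_i=\emptyset$ for limit $i$. Claim 3.2(1) gives $(*)_{i,j}$ for non-limit $i$ and $j<\alpha$. Case 2 above uses only these instances, because each $\gamma_{n+1}$ is a successor. ∎

Finally, Shelah's chain conditions allow a smaller $D$.

**6.3 Claim.** In 5.1, assume also that:

- (a) $\kappa_i$ is a $P_i$-name for a regular cardinal $\ge\aleph_2$ of $V$, and the $\kappa_i$ are forced to be non-decreasing;
- (b) every condition of $P_i$ has a pure extension which forces $\kappa_i=\kappa$, for some $\kappa$, and above which $P_i$ is $\kappa$-c.c.;
- (c) each member of $\mathbb I_i$ is $\mathrm{id}_L$ for some $\kappa_i$-directed $L$ of size at most $\lambda$;
- (d) $\lambda^{<\kappa}=\lambda$ for every possible value $\kappa$ of every $\kappa_i$.

Then $D$ can be taken to be a $\kappa_\gamma$-directed quasi-order on $\lambda$.

*Proof.* In $V$, let $\langle F(y):y<\lambda\rangle$ list the members of $[\lambda]^{<\kappa}$ for all these $\kappa$. Let $c_\kappa(y)$ be the least set that contains $y$ and includes $F(x)$ whenever it contains $x$ and $|F(x)|<\kappa$. Then $|c_\kappa(y)|<\kappa$. Put $x\le_i y$ if $x\in c_{\kappa_i}(y)$.

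These quasi-orders satisfy 4.1(i). By (b), every subset of $\lambda$ of size $<\kappa_i$ in $V[G_i]$ is contained in some $F(y)$ of size $<\kappa_i$. So $\le_i$ is $\kappa_i$-directed.

For $L$ as in (c), assume that its domain is a subset of $\lambda$. Send $y$ to an upper bound in $L$ of $L\cap c_{\kappa_i}(y)$. This map takes cofinal sets to cofinal sets, which gives 4.1(iii).

Clause 4.1(ii) holds above each condition supplied by (b), since there a name has fewer than $\kappa$ possible values. This local form passes to quotients. Given a tail $t$, extend $r*t$ purely as in (b), for each $r\in P_\gamma$. The restrictions to $\gamma$ of the resulting conditions are dense, so one of them lies in $G_\gamma$.

The local form is enough for 2.4: first replace $p$ by such a pure extension inside the root model. Since 2.4 is the only place where 4.1(ii) is used, the proof of 5.1 goes through. ∎

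If $\Lambda$ bounds the sizes of the given orders and the regular cardinal $\kappa^*$ bounds the $\kappa_i$, we may take $\lambda=\Lambda^{<\kappa^*}$. This is the estimate obtained by closing the supremum displayed in [Sh:311, 5.5(2)] under products, as the proof there does with its ideals. We do not claim the smaller supremum when the two differ.
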